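# Transmit, Listen, Transmit: Optimal Cognitive Access Policies under a Primary ARQ Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Secondary User (SU) shares a channel with a Primary User (PU) that sends each packet at most $D$ times. The SU receiver cancels the PU interference both forward and backward in time. Michelusi, Popovski, Simeone, Levorato and Zorzi proved that a greedy algorithm finds the optimal SU access policy. They described its structure when the PU is unaffected by the SU and a throughput gain is small. This paper removes both assumptions. In every network, it is optimal for the SU to stay silent during at most one interval of ARQ rounds at each buffer level. A necessary and sufficient condition is given for the earlier staircase structure, with a closed form whenever it holds. For any fixed network outside one explicit hypersurface of parameters, an exactly optimal policy is computed in $O(\log^4D)$ arithmetic operations. The single-interval property is also proved for chain decoding with a finite deadline.

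**Index Terms:** Cognitive radios, ARQ, interference cancellation, Markov decision processes, threshold policies.

## I. Introduction

A PU that repeats a packet also repeats its interference. Once the SU receiver (SUrx) has decoded that packet, it can remove it from later slots and from buffered earlier ones. These two operations are Forward and Backward Interference Cancellation (FIC/BIC) [1]. An SU transmission makes the PU packet harder to decode at SUrx, but it also makes a retransmission more likely. The best access policy must balance these effects.

Theorem 1 of [1] shows that a greedy algorithm is optimal. The algorithm has $O(D^2)$ stages, each evaluating a policy on $O(D^2)$ states. Lemma 3 of [1] describes its output in a *degenerate* network, where the SU does not affect the PU, provided that a throughput gain $\Delta_s$ is small. The output is then a *staircase*: the SU transmits below a buffer threshold that falls as the deadline approaches. The same structure was obtained for non-degenerate networks when $D=2$ [2].

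We strengthen these results as follows.

1. For every network, every $\Delta_s$ and every $D$, some optimal policy has at most one *listening window* per buffer level (Theorem 1). The pattern transmit, listen, transmit does occur, even when $\Delta_s=0$ (Example 1). Thus the staircase structure does not extend to general networks.
2. The sign of one explicit number $\sigma$ decides whether a fuller buffer always discourages transmission (Theorem 2).
3. We find the exact range of the staircase structure and solve the problem in closed form on that range (Theorem 3).
4. If $\sigma\ne0$, the number of distinct windows is bounded independently of $D$, and they can be found in $O(\log^4D)$ operations (Theorem 4).
5. The window structure also holds under chain decoding (Theorem 5).

Without cancellation across slots, the SU should concentrate its accesses in the first ARQ rounds [3]. Networks with several SUs are treated in [4]. Chain decoding, which adds SU retransmissions to FIC/BIC, is reduced to a Markov decision process in [5]. Its optimal access policy is found in closed form in [6] when the PU has no deadline; finite deadlines are studied there numerically.

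Several of our tools are known. Lemma 1 restates [1, Theorem 1] in terms of Whittle's index [7], whose link to greedy algorithms was developed by Niño-Mora [8]. Recursions for the advantage of an action, obtained by exchanging two consecutive actions, appear in the two-armed bandit literature [9], and related recursions appear in [1, App. A]. Our closed form extends the calculation in [1, App. D]. The algorithm uses parametric search [10], [11]. The main new ingredient is the invariant in Lemma 2.

Sections II and III give the model and the problem, and Section IV states the main results. Sections V and VI treat degenerate networks and chain decoding. Section VII gives examples and Section VIII concludes. Proofs are in the appendices.

## II. System Model

We use the model of [1], including its buffer size $D-1$. An ARQ *cycle* ends when the PU packet is delivered or has been sent $D$ times. In each slot the SU is active (A) or idle (I). The parameters are listed below, with the notation of [1] in parentheses.

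- $q_1,q_0$ ($q_{pp}^{(\mathrm A)},q_{pp}^{(\mathrm I)}$) are the PU outage probabilities when the SU is active and idle.
- $\alpha_1,\alpha_0$ ($q_{ps}^{(\mathrm A)},q_{ps}^{(\mathrm I)}$) are the corresponding probabilities that SUrx fails to decode the PU packet.
- $p$ ($p_{s,\mathrm{buf}}$) is the probability that an SU transmission is buffered.
- $T_{\mathrm K},T_{\mathrm U}$ ($T_{s\mathrm K}/R_{s\mathrm U},T_{s\mathrm U}/R_{s\mathrm U}$) are the immediate throughputs of an access when the PU packet is known and unknown, in units of one buffered packet.

A *network* is any choice of these parameters with $T_{\mathrm U}\ge0$ and
$$0\le q_0\le q_1<1,\quad 0\le\alpha_0<\alpha_1\le1,\quad 0<p\le\alpha_1,\quad \Delta_s\triangleq T_{\mathrm K}-T_{\mathrm U}-p\ge0 .$$

The state is $(n,x)$, where $n=D-t+1$ is the number of rounds left in ARQ round $t$. If SUrx knows the PU packet, then $x=\mathrm K$. Otherwise $x=b\in\{0,\dots,D-n\}$ is the number of buffered signals. Each cycle starts in $(D,0)$. The expected rewards are
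$$r_{\mathrm A}(b)=T_{\mathrm U}+(1-\alpha_1)b,\quad r_{\mathrm I}(b)=(1-\alpha_0)b,\quad r_{\mathrm A}(\mathrm K)=T_{\mathrm K},\quad r_{\mathrm I}(\mathrm K)=0.$$
Put
$$u=q_1(\alpha_1-p),\qquad v=q_1p,\qquad w=q_0\alpha_0,\qquad \rho=u+v,$$
so that $w\le\rho\le q_1$. Transitions within a cycle act on a function $V$ of $x$ by
$$\begin{aligned}
P_{\mathrm A}V(b)&=uV(b)+vV(b+1)+q_1(1-\alpha_1)V(\mathrm K),& P_{\mathrm A}V(\mathrm K)&=q_1V(\mathrm K),\\
P_{\mathrm I}V(b)&=wV(b)+q_0(1-\alpha_0)V(\mathrm K),& P_{\mathrm I}V(\mathrm K)&=q_0V(\mathrm K).
\end{aligned}$$
We write $z^\pm=\max\{\pm z,0\}$ and $[n]_z=1+z+\dots+z^{n-1}$, with $[0]_z=0$.

## III. Policy Definition and Optimization Problem

A policy $\mu$ assigns an access probability to each state. Let $\bar T(\mu)$ and $\bar W(\mu)$ be its long-term SU throughput and access rate. By [1, Lemma 1], the constraints on PU throughput and SU power combine into one, and the problem is
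$$\max_\mu\ \bar T(\mu)\quad\text{subject to}\quad\bar W(\mu)\le\epsilon. \tag{1}$$

For an access price $\lambda$, let $g(\lambda)=\max_\mu\{\bar T(\mu)-\lambda\bar W(\mu)\}$. This function is convex, and $\lambda+g(\lambda)$ is non-decreasing. Counting later recovery, an access earns $T_{\mathrm K}$ on average in state K and at most $T_{\mathrm U}+q_1p<T_{\mathrm K}$ elsewhere. Hence
$$0\le g(\lambda)\le(T_{\mathrm K}-\lambda)^+. \tag{2}$$

Now charge $\lambda$ per access and $g$ per slot, so that the payoffs are $y_{\mathrm A}=r_{\mathrm A}-\lambda-g$ and $y_{\mathrm I}=r_{\mathrm I}-g$. Starting from $V_0=0$, define
$$Q_n^X=y_X+P_XV_{n-1},\qquad V_n=\max\{Q_n^{\mathrm A},Q_n^{\mathrm I}\},\qquad A_n=Q_n^{\mathrm A}-Q_n^{\mathrm I},$$
for $X\in\{\mathrm A,\mathrm I\}$, all $n\ge1$ and all $b\ge0$. Thus $A_n(x)$ is the *advantage* of transmitting. Put $\kappa=(T_{\mathrm K}-\lambda)^+-g$. Unless stated otherwise, $g=g(\lambda)$, so that $\kappa=\kappa(\lambda)\ge0$.

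**Lemma 1.** *The advantage $A_n(x)$ is continuous and strictly decreasing in $\lambda$. It has a unique zero $\eta_n(x)$, called the index, and $\eta_n(\mathrm K)=T_{\mathrm K}$. Let $\mu_\lambda$ transmit exactly where the index exceeds $\lambda$, and let $\lambda^*$ be the least $\lambda\ge0$ with $\bar W(\mu_\lambda)\le\epsilon$.*

*If $\lambda^*=0$, then $\mu_0$ solves (1). Otherwise a solution is obtained from $\mu_{\lambda^*}$ by activating the states of index $\lambda^*$ one at a time, in any order, until $\bar W=\epsilon$. The last of these states may be randomized.*

*The optimal throughput is $\lambda^*\epsilon+g(\lambda^*)$, and $\lambda^*\le T_{\mathrm K}$. Every solution of (1) agrees with $\mu_{\lambda^*}$ at each state that it visits and whose index is not $\lambda^*$.*

*Proof:* See App. A. ∎

The last statement applies in particular to the output of the greedy algorithm of [1].

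## IV. Optimal Policy

### A. Dependence on the ARQ State

**Theorem 1.** *In every network, for every $b$ and all $n<n'<n''$,*
$$\eta_{n'}(b)\le\max\{\eta_n(b),\eta_{n''}(b)\}. \tag{3}$$
*Consequently, for every $D$ and $\epsilon$, problem (1) has a solution of the following form. Each buffer level has one interval of rounds, possibly empty, in which the SU is idle, and the SU transmits in all other rounds. At most one state is randomized, and it lies at an end of its interval or has $x=\mathrm K$.*

*Proof:* See App. B. ∎

We call these intervals *windows*. An early access can prolong the cycle and fill the buffer, and a later silence helps SUrx decode the PU packet. In the last round, a silent slot with an empty buffer earns nothing, so the SU may transmit again.

### B. Dependence on the Buffer State

Define
$$\sigma=(1-\alpha_1)(1-w)-(1-\alpha_0)(1-\rho).$$
Without a deadline, SUrx would learn the PU packet with probability $(1-\alpha_1)/(1-\rho)$ if the SU always transmitted. It would do so with probability $(1-\alpha_0)/(1-w)$ if the SU never transmitted. Thus $\sigma>0$ means that transmitting helps SUrx learn the packet.

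**Theorem 2.** *If $\sigma\le0$, then $\eta_n(b)$ is non-increasing in $b$ for every $n$. If $\sigma>0$, then $\eta_n(b)$ is strictly increasing in $b$ whenever $(\rho-w)(1-\alpha_0)\rho^{n-1}<\sigma$, and hence for all large $n$.*

*Proof:* See App. B. ∎

### C. Staircase Policies and Closed Form

**Definition 1.** The index has *staircase order* if, on $n+b\le D$, it is non-decreasing in $n$ and strictly decreasing in $b$.

In this case every $\mu_\lambda$ has the form given in [1, Lemma 3]. Put $\lambda_b=T_{\mathrm U}-(\alpha_1-\alpha_0)b$ and $\theta=q_1-q_0-(\rho-w)$, and define
$$\begin{aligned}
H(b)&=(q_1-q_0)\kappa(\lambda_b)+v(1-\alpha_0)-(\rho-w)\big(T_{\mathrm K}-T_{\mathrm U}-(1-\alpha_1)b\big),\\
d_n&=(\rho-w)(1-\alpha_0)[n-1]_w-(\alpha_1-\alpha_0),\\
k_n&=q_0(1-\alpha_0)\textstyle\sum_{j=0}^{n-1}w^j[n-1-j]_{q_1},\\
L_n(b)&=T_{\mathrm U}-\lambda+d_nb+\big(v(1-\alpha_0)-(\rho-w)g\big)[n-1]_w+\kappa\big(\theta[n-1]_{q_1}+(\rho-w)k_{n-1}\big).
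\end{aligned}$$
Both $H(b)$ and $d_n$ are non-decreasing. Let $b^\circ$ be the least $b\ge0$ with $H(b)\ge0$, or $\infty$ if there is none. If $\alpha_1<1$, then $b^\circ\le\lceil(T_{\mathrm K}-T_{\mathrm U})/(1-\alpha_1)\rceil$ for every $D$.

**Theorem 3.** *In every network:*

1. *For $b\le D-2$, the sequence $\eta_1(b),\dots,\eta_{D-b}(b)$ is non-decreasing if and only if $b\ge b^\circ$.*
2. *For $b\ge b^\circ$, we have $\eta_n(b+1)<\eta_n(b)$ if and only if $d_n<0$.*
3. *If $b\ge b^\circ$, and $n=1$ or $d_{n-1}<0$, then $A_n(b)$ has the sign of $L_n(b)$ for every $\lambda$.*

*Hence, for $D\ge2$, the index has staircase order if and only if*
$$H(0)\ge0\quad\text{and}\quad d_{D-1}<0. \tag{4}$$
*Under (4), $\mu_\lambda$ transmits in $(n,b)$ exactly when $L_n(b)>0$. Moreover, for $0\le\lambda\le T_{\mathrm K}$, $g(\lambda)$ is the unique root $g\in[0,T_{\mathrm K}-\lambda]$ of*
$$\kappa k_D-g[D]_w+\sum_{n=1}^D\sum_{b=0}^{D-n}\binom{D-n}{b}v^bu^{D-n-b}L_n(b)^+=0. \tag{5}$$

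*Proof:* See App. C. ∎

*Remark 1.* Condition (4) holds for every $D$ if $\sigma<0$ and $(\rho-w)(T_{\mathrm K}-T_{\mathrm U})\le v(1-\alpha_0)$.

### D. Computation

The window structure allows each buffer level to be solved by bisection, without visiting its states one by one. In the following algorithm, $M$ is the constant of Theorem 4.

**Algorithm 1.**

1. *Evaluation.* Given $(\lambda,g)$, take $b=M-1,\dots,0$ in turn and locate both ends of the window by bisection. Compute the required advantages by matrix powering.
2. *Price.* Apply parametric search to step 1 to find $(\lambda^*,g(\lambda^*))$.
3. *Ties.* Bisect over the states of index $\lambda^*$, and solve one linear equation for the randomization.

**Theorem 4.** *Fix a network with $\sigma\ne0$. There is an integer $M$, independent of $D$ and $\epsilon$, such that some optimal policy treats all levels $b\ge M$ identically. Algorithm 1 finds such a policy exactly, as a list of window ends and one probability, in $O(\log^4D)$ arithmetic operations and comparisons.*

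*Proof:* See App. D, which specifies each step. ∎

The bound counts exact operations on real numbers, and its constant depends on the network.

## V. Special Case: Degenerate Cognitive Radio Network

Let $q_0=q_1>0$. Lemma 3 of [1] assumes that $\Delta_s<(1-\alpha_1)p/(\alpha_1-\alpha_0)$ and leaves larger $\Delta_s$ open. That bound is sharp, and beyond it the order of the rounds reverses at the low buffer levels.

**Corollary 1.** *In a degenerate network the index is non-increasing in $b$. It is non-decreasing in $n$ at the levels $b$ with*
$$\Delta_s\le(1-\alpha_1)\Big(\frac{p}{\alpha_1-\alpha_0}+b\Big), \tag{6}$$
*and non-increasing in $n$ at all other levels. For $D\ge2$, it has staircase order if and only if (6) holds at $b=0$.*

*Proof:* See App. C. ∎

## VI. Extension: Chain Decoding

We use the decision process of [5], [6], with a backlogged PU and deadline $D$. The receiver states are $b\ge0$, $\mathrm K^{\leftrightarrow}$ and $\mathrm K^{\to}$. Let $D_s,D_p$ be the interference-free decoding probabilities of the SU and PU packets at SUrx. Let $\upsilon_s$ be the probability that neither packet is decoded and only the SU packet could be decoded after removing the other. Let $\upsilon_{sp}$ be the probability that neither is decoded and each could be decoded after removing the other.

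An idle slot leads to $\mathrm K^\to$ with probability $D_p$. An active slot leads to $\mathrm K^\to$ with probability $D_p-\upsilon_{sp}$. From state $b$, it also leads to $\mathrm K^\leftrightarrow$ with probability $\upsilon_{sp}$ and to $b+1$ with probability $\upsilon_s$. Otherwise the receiver state is unchanged. Independently, the PU fails with probability $q_0$ or $q_1$.

Let $\psi(b)=b$, $\psi(\mathrm K^\leftrightarrow)=1$ and $\psi(\mathrm K^\to)=0$. The reward, called virtual throughput in [5], [6], is $D_s$ per access plus the expected decrease of $\psi$ in the above move.

**Theorem 5.** *Under chain decoding, the index exists and yields an optimal policy as in Lemma 1. It satisfies (3) and is non-decreasing in $b$. Moreover, $\eta_n(\mathrm K^\leftrightarrow)$ is non-decreasing in $n$, and $\eta_n(\mathrm K^\to)=D_s$.*

*Proof:* See App. E. ∎

Thus each $\mu_\lambda$ has one window per buffer level, and these windows shrink as the buffer fills.

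## VII. Numerical Examples

**Example 1 (transmit, listen, transmit).** Let
$$D=4,\quad(q_1,q_0)=(0.9,0.1),\quad(\alpha_1,\alpha_0)=(0.9,0.88),\quad p=T_{\mathrm U}=0.5,\quad T_{\mathrm K}=1,$$
so that $\Delta_s=0$. In the channel model of [1], these SU parameters arise from unit rates, $\gamma_s=1$, and $\gamma_{ps}=0,\frac12,1,2$ with probabilities $0.4,0.48,0.02,0.1$.

Take $\lambda=\eta_1(0)=0.5$. Net of access charges, always transmitting earns $pm(1-\alpha_1^{m-1})$ on average in a cycle of length $m$. The lengths $1,\dots,4$ have probabilities $0.1,0.09,0.081,0.729$. Hence
$$g(\lambda)\ge0.5\cdot0.854406/3.439>0.124 .$$
It follows that $A_2(0)=H(0)=0.093-0.8\,g(\lambda)<0$.

A policy that idles in the first round has at most $0.271$ further slots per cycle on average, each earning at most $0.5$. Its net throughput is at most $0.5\cdot0.271/1.271<0.107$, so $A_4(0)>0$. Therefore
$$\eta_4(0)>\eta_1(0)>\eta_2(0).$$

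Now take $\lambda$ slightly below $0.5$ and $\epsilon=\bar W(\mu_\lambda)$. Every solution of (1) maximizes $\bar T-\lambda\bar W$, and every policy visits all states $(n,0)$. So, with an empty buffer, *every* optimal policy transmits in round 1, idles in round 3 and transmits in round 4.

**Example 2 (no analogue of (3) in $b$).** Let $D=4$, $(q_1,q_0)=(0.9,0.6)$, $(\alpha_1,\alpha_0)=(0.8,0.6)$, $p=0.75$ and $T_{\mathrm U}=0.25$. Then $\sigma=0.016$. At $\lambda=\lambda_1=0.05$, recursion (9) below gives
$$A_2(0)=A_2(1)-0.007,\qquad A_2(2)=A_2(1)-0.056 .$$
Also $A_2(1)=H(1)=0.3\kappa+0.27-0.36(T_{\mathrm K}-0.45)$, with $0\le\kappa\le T_{\mathrm K}$. This is positive at $T_{\mathrm K}=1$ and negative for large $T_{\mathrm K}$, so it vanishes for some $T_{\mathrm K}>1$. For that value, $\eta_2(1)>\max\{\eta_2(0),\eta_2(2)\}$.

## VIII. Conclusion

One listening window per buffer level suffices for optimal access, under both FIC/BIC and chain decoding. For FIC/BIC, the index has staircase order exactly under (4), and the policy then has a closed form. We have not obtained a closed form for the states outside Theorem 3(3), and Theorem 4 does not cover $\sigma=0$.

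## Appendix A

We first derive recursions for the advantage. Let $EV(x)=V(\mathrm K)$. Then $P_{\mathrm I}=w\,\mathrm{Id}+(q_0-w)E$ and $P_{\mathrm A}E=EP_{\mathrm A}=q_1E$, so $P_{\mathrm A}$ and $P_{\mathrm I}$ commute. Substitute $V_n=Q_n^{\mathrm I}+A_n^+$ in $Q_{n+1}^{\mathrm A}$ and $V_n=Q_n^{\mathrm A}+A_n^-$ in $Q_{n+1}^{\mathrm I}$. The terms in $V_{n-1}$ cancel, leaving
$$A_{n+1}=c+P_{\mathrm A}A_n^+-P_{\mathrm I}A_n^-,\qquad c=(\mathrm{Id}-P_{\mathrm I})y_{\mathrm A}-(\mathrm{Id}-P_{\mathrm A})y_{\mathrm I}. \tag{7}$$
Here $c(b)=c(0)+\sigma b$. The prices enter $c$ only through the additive term $-(1-q_1)\lambda-(q_1-q_0)(\lambda+g)$.

Suppose that $g=g(\lambda)$, or that $(\lambda,g)$ lies in the triangle
$$\mathcal T=\{\lambda\ge0,\ g\ge0,\ \lambda+g\le T_{\mathrm K}\}.$$
Then $\kappa\ge0$, and $\kappa=g=0$ if $\lambda\ge T_{\mathrm K}$. By induction,
$$V_n(\mathrm K)=\kappa[n]_{q_1},\qquad A_n(\mathrm K)=T_{\mathrm K}-\lambda+(q_1-q_0)\kappa[n-1]_{q_1}. \tag{8}$$
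With $\phi(z)=uz^+-wz^-$, recursion (7) becomes
$$A_{n+1}(b)=\sigma b+f_n+\phi(A_n(b))+vA_n^+(b+1),\qquad A_1(b)=\lambda_b-\lambda, \tag{9}$$
where $f_n=c(0)+q_1(1-\alpha_1)A_n^+(\mathrm K)-q_0(1-\alpha_0)A_n^-(\mathrm K)$. By (8),
$$\delta_n\triangleq f_{n+1}-f_n=(1-\alpha_1)(q_1-q_0)\kappa q_1^n. \tag{10}$$
The definition of $A_{n+1}$ also gives directly
$$A_{n+1}(b)=A_1(b)+\theta V_n(\mathrm K)+(\rho-w)V_n(b)+v\big(V_n(b+1)-V_n(b)\big). \tag{11}$$

*Proof of Lemma 1:* Since $\lambda+g(\lambda)$ is continuous and non-decreasing, induction on (7) shows that $A_n(x)+(1-q_1)\lambda$ is continuous and non-increasing. This gives the index, and (8) gives $\eta_n(\mathrm K)=T_{\mathrm K}$.

By the renewal-reward theorem, the expected cycle payoff of $\mu$ is $\bar T(\mu)-\lambda\bar W(\mu)-g$ times the mean cycle length. Hence, for every real $g$,
$$V_D(0)\ \text{ has the sign of }\ g(\lambda)-g. \tag{12}$$
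At $g=g(\lambda)$, backward induction now shows that $\mu$ maximizes $\bar T-\lambda\bar W$ exactly when it follows the sign of the advantage at each visited state, ties being arbitrary. In particular $\mu_\lambda$ is a maximizer. Adding the optimality inequalities at two prices shows that $\bar W(\mu_\lambda)$ is non-increasing. It is a right-continuous step function that vanishes for large $\lambda$, so $\lambda^*$ exists.

If $\lambda^*=0$, then $\mu_0$ is a feasible unconstrained maximizer. Otherwise, activating all ties gives $\mu_\lambda$ for $\lambda$ just below $\lambda^*$, which is infeasible. By continuity an intermediate policy has $\bar W=\epsilon$, and its throughput is $\lambda^*\epsilon+g(\lambda^*)$. In both cases, every feasible policy satisfies
$$\bar T\le\lambda^*\bar W+g(\lambda^*)\le\lambda^*\epsilon+g(\lambda^*).$$
This proves optimality. It also shows that every solution maximizes $\bar T-\lambda^*\bar W$.

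Finally, $\mu_{T_{\mathrm K}}$ is idle in K and attains $g(T_{\mathrm K})=0$. At that price any other access has negative expected payoff. So $\bar W(\mu_{T_{\mathrm K}})=0$ and $\lambda^*\le T_{\mathrm K}$. ∎

## Appendix B

Call a sequence a *valley* if its increments are negative up to some point and non-negative from there on. Either part may be empty. Call $(z_n)$ *recovering* if $z_{n+1}\ge\rho\min\{z_n,0\}$ for all $n$. A recovering sequence stays non-negative once it is non-negative.

**Lemma 2.** *Let $u,v,w\ge0$ and $\rho=u+v$. Let an array satisfy the recursion in (9), with any initial row, and put $e_n(b)=A_{n+1}(b)-A_n(b)$. Suppose that $\delta_n\ge0$ and $\delta_{n+1}\ge\rho\delta_n$ for all $n$, and that $e_1(b)$ is non-decreasing in $b$. Then $(A_n(b))_n$ is a valley for every $b$.*

*Proof:* It suffices to work on an arbitrary triangle $n+b\le N$, on which the recursion is closed. Put $h_n(b)=A_{n+1}^+(b)-A_n^+(b)$. We prove by downward induction on $b$ that $A(b)$ is a valley *and* $h(b)$ is recovering. Both statements are trivial for $b\ge N-2$.

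Assume them for $b+1$, omit the argument $b$, and set $F_n=\delta_n+vh_n(b+1)$. Since $\phi$ is non-decreasing,
$$e_{n+1}=F_n+m_ne_n\quad\text{for some }m_n\ge0, \tag{13}$$
where we may take $m_n=u$ if $A_n,A_{n+1}>0$.

If $h_n(b+1)\ge0$, then $F_{n+1}\ge0$. Otherwise $F_{n+1}\ge\rho\delta_n+v\rho h_n(b+1)=\rho F_n$. Also $h_1(b+1)\ge\min\{e_1(b+1),0\}\ge\min\{e_1,0\}$. Thus
$$F\text{ is recovering},\qquad F_1\ge v\min\{e_1,0\}. \tag{14}$$

*Proof that $A$ is a valley.* Let $\ell$ be the first index with $e_\ell\ge0$, if there is one. If $\ell=1$, then $F_1\ge0$ by (14). If $\ell>1$, then $F_{\ell-1}\ge0$ by (13). In both cases $F_n\ge0$ for $n\ge\ell$, and (13) gives $e_n\ge0$ for $n\ge\ell$.

*Proof that $h$ is recovering.* We need only consider $n$ with $h_{n+1}<0$. Then $A_{n+1}>0$ and $e_{n+1}<0$. By the valley property, $A_1>\dots>A_{n+1}>0$. So $e_j<0$ and $e_{j+1}=F_j+ue_j$ for $j\le n$.

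We claim that $F_j\ge ve_j$ for $j\le n$. The case $j=1$ is (14). Suppose the claim holds for some $j<n$. If $F_j\ge0$, then $F_{j+1}\ge0\ge ve_{j+1}$. Otherwise
$$F_{j+1}\ge(u+v)F_j\ge uve_j+vF_j=ve_{j+1}.$$
This proves the claim. Therefore $h_{n+1}\ge e_{n+1}=F_n+ue_n\ge\rho e_n=\rho h_n$. ∎

*Proof of Theorem 1:* By (10), $\delta_n\ge0$ and $\delta_{n+1}=q_1\delta_n\ge\rho\delta_n$. By induction, each $V_n(b)$ is convex and non-decreasing in $b$. So (11) with $n=1$ shows that $e_1(b)$ is non-decreasing. Lemma 2 therefore applies, both at $g=g(\lambda)$ and on $\mathcal T$.

At $\lambda=\max\{\eta_n(b),\eta_{n''}(b)\}$ we have $A_n(b),A_{n''}(b)\le0$. Hence $A_{n'}(b)\le0$, which is (3). The sets $\{n:\eta_n(b)<\lambda^*\}$ and $\{n:\eta_n(b)\le\lambda^*\}$ are thus nested intervals. Apply Lemma 1, activating ties inward from the ends of the larger interval. ∎

*Proof of Theorem 2:* If $\sigma\le0$, induction on (9) shows that $A_n(b)$ is non-increasing in $b$.

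Let $\sigma>0$ and $s=(1-\alpha_0)/(1-w)$. Then $1-\alpha_0+ws=s$ and $1-\alpha_1+\rho s=s+\sigma/(1-w)$. The numbers $s_n=\inf_b\{V_n(b+1)-V_n(b)\}$ satisfy $s_0=0$ and
$$s_n\ge\min\{1-\alpha_1+\rho s_{n-1},\ 1-\alpha_0+ws_{n-1}\}.$$
Hence $s_n\ge s(1-\rho^n)$. By (11) and the convexity of $V_{n-1}$,
$$A_n(b+1)-A_n(b)\ge(\rho-w)s_{n-1}-(\alpha_1-\alpha_0)\ge\frac{\sigma-(\rho-w)(1-\alpha_0)\rho^{n-1}}{1-w}.$$
Both comparisons hold for every $\lambda$, so they pass to the indices. ∎

## Appendix C

*Proof of Theorem 3:* We begin with part 1. At $\lambda=\lambda_b=\eta_1(b)$, idling is optimal in $(1,b)$ and $(1,b+1)$. Thus
$$V_1(b)=\kappa-(T_{\mathrm K}-T_{\mathrm U})+(1-\alpha_1)b,\qquad V_1(b+1)-V_1(b)=1-\alpha_0,$$
and (11) gives $A_2(b)=H(b)$. If $H(b)<0$, then $\eta_2(b)<\eta_1(b)$. If $H(b)\ge0$, the valley property gives $A_n(b)\ge0$ for all $n$, so $\eta_n(b)\ge\eta_1(b)$. Then (3) gives $\eta_n(b)\le\eta_{n+1}(b)$.

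For parts 2 and 3, consider the policy that idles at every buffer level and acts optimally in K. Its value in $(n,b)$ is
$$\big((1-\alpha_0)b-g\big)[n]_w+\kappa k_n. \tag{15}$$
By (11), $L_n(b)$ is the advantage of transmitting once and then following this policy. The derivation of (7) applies with $A_n^+(b)$ and $A_n^-(b)$ replaced by $0$ and $-L_n(b)$. It gives
$$L_1=A_1,\qquad L_{n+1}(b)=\sigma b+f_n+wL_n(b). \tag{16}$$
In particular $d_{n+1}=\sigma+wd_n$. Also, $L_n(b)$ is strictly decreasing in $\lambda$ along $g=g(\lambda)$, and it is non-increasing in $g$ on $\mathcal T$.

Let $n^\circ\le\infty$ be the first $n$ with $d_n\ge0$. We show by induction on $n\le n^\circ$ that $\eta_n(b)$ is the zero of $L_n(b)$ for all $b\ge b^\circ$. This is clear for $n=1$. For $n>1$, the earlier rows have negative slopes $d_j$, so their indices decrease in $b\ge b^\circ$. Together with part 1, this shows that for $\lambda\ge\eta_{n-1}(b)$, idling is optimal in every $(j,b')$ with $j<n$ and $b'\ge b$. Hence $A_n(b)=L_n(b)$ for these $\lambda$, which include $\eta_n(b)$. This proves part 3, and part 2 for $n\le n^\circ$.

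If $n>n^\circ$, then $\sigma=d_{n^\circ}-wd_{n^\circ-1}\ge0$. At $\lambda=\eta_n(b)\ge\eta_{n^\circ-1}(b)$, the row $A_{n^\circ}(b')=L_{n^\circ}(b')$ is non-decreasing on $b'\ge b$. Recursion (9) preserves this property. So $A_n(b+1)\ge0$, which completes part 2. Parts 1 and 2 give criterion (4).

Finally, assume (4). Start from the policy in (15) and activate the states with $L_n(b)>0$ in order of decreasing $n$. When $(n,b)$ is activated, all its predecessors are active, so it is reached with probability $\binom{D-n}{b}v^bu^{D-n-b}$. All its successors outside K are still idle, so the cycle payoff grows by that probability times $L_n(b)$. The final payoff is the left side of (5), and it is zero by (12). The left side is strictly decreasing in $g$ on $\mathcal T$, so the root is unique. ∎

*Proof of Corollary 1:* Here $\sigma=-(1-q_1)(\alpha_1-\alpha_0)<0$, so every $d_n$ is negative. The condition $H(b)\ge0$ reduces to (6). By Theorems 2 and 3, it remains to treat levels with $H(b)<0$, where $\eta_2(b)<\eta_1(b)$.

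Suppose that $n\ge2$ is the first index with $\eta_{n+1}(b)>\eta_n(b)$, and take $\lambda=\eta_n(b)$. Then $A_1(b)>0$, $A_n(b)=0$ and $A_{n+1}(b)>0$. By (10), $f_j=f$ is constant. Applying (9) at the first step where $A_j(b)$ becomes non-positive gives $\sigma b+f\le0$. Since $A_n(b+1)\le A_n(b)=0$, (9) also gives $A_{n+1}(b)=\sigma b+f\le0$, a contradiction. ∎

## Appendix D

*Proof of Theorem 4:* Throughout, $(\lambda,g)\in\mathcal T$, and constants depend only on the network. By (8), $|f_n|\le C$ for some constant $C$.

**High buffer levels.** If $\sigma<0$, choose $M$ with $\lambda_M<0$ and $\sigma M+C<0$. Then (9) gives $A_n(b)<0$ for all $n$ and all $b\ge M$.

If $\sigma>0$, then $d_n\to\sigma/(1-w)>0$, so $n^\circ$ is finite. For large $M$ and $b\ge M$, we have $L_n(b)<0$ for $n<n^\circ$. By (9) and (16), $A_n(b)=L_n(b)$ for $n\le n^\circ$. In particular $A_{n^\circ}(b)\ge L_{n^\circ}(0)\ge-C'$ for a constant $C'\ge0$. If also $\sigma M>C+wC'$, then (9) gives $A_n(b)>0$ for all $n>n^\circ$. The remaining value $A_{n^\circ}(b)$ is independent of $b$ if $d_{n^\circ}=0$, and is positive for large $M$ otherwise.

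In all cases the levels $b\ge M$ share one sign pattern, which at most one comparison determines. Consequently $A_n(b)$ and $V_n(b)$ are affine in $b\ge M$.

**Evaluation.** Suppose the windows above level $b$ are known. If $A_1(b)\le0$, the window of level $b$ starts at $\ell=1$.

Otherwise, define a trial sequence $\tilde A_n$ by running (9) at level $b$ with $\phi(z)$ replaced by $uz$. It agrees with $A_n(b)$ up to and including the first non-positive term. It is a valley, because that part of Lemma 2 uses only (13) and (14). The condition "$\tilde A_n\le0$ or $\tilde A_{n+1}\ge\tilde A_n$" is therefore monotone in $n$. Bisection either finds the start $\ell\le D$ of the window or shows that the window is empty.

Next, continue from $A_\ell(b)$ with $\phi(z)$ replaced by $wz$. This again gives a valley, and it agrees with $A_n(b)$ up to and including the next positive term. A second bisection finds the other end of the window. Exchanging strict and weak sign tests gives the interval on which $A_n(b)<0$.

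The window ends split $\{1,\dots,D\}$ into $O(M)$ stretches of constant actions. On each stretch, the vector
$$\big(1,\lambda,g,A_n(\mathrm K),A_n(b),\dots,A_n(M+1)\big)$$
evolves by a fixed matrix, since $A_n(M+2)=2A_n(M+1)-A_n(M)$. The same is true for the trial sequences and for policy values. By repeated squaring, each required value costs $O(\log D)$ operations.

One evaluation thus uses $O(\log^2D)$ operations and $O(\log D)$ sign tests. Each test concerns an affine function of $(\lambda,g)$ determined by the earlier outcomes. The evaluation also returns the policy's cycle payoff as an affine function of $(\lambda,g)$. Its coefficients give $\bar W$.

**Intersection with a line.** By (12), the set
$$\mathcal C=\{(\lambda,g)\in\mathcal T:V_D(0)\le0\}$$
is the convex part of $\mathcal T$ lying on or above the graph of $g(\cdot)$. To find the first point of $\mathcal C$ on a directed line, run the evaluation symbolically along the line. Maintain a closed segment of $\mathcal T$ that contains this point if it exists.

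When a test changes sign inside the segment, perform an ordinary evaluation at its zero $z$. If $z\in\mathcal C$, keep the part up to $z$. Otherwise the returned payoff is an affine lower bound on $V_D(0)$ that is positive at $z$. It excludes one side of $z$, and we keep the other.

At the end, $V_D(0)$ is a known affine function on the segment, which determines the point or its absence. Reversing the direction gives the last point. The cost is $O(\log^3D)$. A vertical line gives $g(\lambda)$.

**Finding the price.** Given $(\lambda,g(\lambda))$, we can compare $\lambda$ with $\lambda^*$. Indeed, $\lambda^*\le\lambda$ exactly when $\mu_\lambda$ is feasible. For $\lambda>0$, we have $\lambda^*<\lambda$ exactly when $\mu_\lambda$ remains feasible with all ties activated.

Test $0$ and $T_{\mathrm K}$ first. Then run the evaluation symbolically along the graph of $g(\cdot)$, maintaining an open interval that contains $\lambda^*$. Stop as soon as a tested price equals $\lambda^*$.

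For a non-constant test function $a(\lambda,g)$, find the ends of the segment $\mathcal C\cap\{a=0\}$. By convexity, the graph meets this segment only at its ends, unless it contains the whole segment. The abscissas of the ends therefore cut $(0,T_{\mathrm K})$ into open intervals on which $a(\lambda,g(\lambda))$ has constant sign. Test these abscissas, shrink the maintained interval, and read the sign at its midpoint. This takes a bounded number of line intersections.

The search must stop at $\lambda^*$. Otherwise $\mu_\lambda$ would be constant on an open interval containing $\lambda^*>0$, contrary to the definition of $\lambda^*$. The total cost is $O(\log^4D)$.

**Ties.** If $\lambda^*>0$, order the tied states level by level, inward from the window ends, treating K as one more level. Tied states with $b\ge M$ lie in a single round. Give them a common access probability and treat them as one item.

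Every intermediate policy maximizes $\bar T-\lambda^*\bar W$ and can be evaluated in $O(\log D)$ operations. Bisection finds two consecutive policies whose access rates bracket $\epsilon$. The item in which they differ is visited at most once per cycle. So $\bar W$ is a ratio of affine functions of its access probability, and $\bar W=\epsilon$ is a linear equation. ∎

## Appendix E

*Proof of Theorem 5:* The function $\psi$ is non-negative and starts each cycle at zero, so $\bar T\le D_s\bar W$. Set
$$\mathrm K=\mathrm K^\to,\quad T_{\mathrm K}=D_s,\quad \rho=q_1(1-D_p),\quad w=q_0(1-D_p),\quad v=q_1\upsilon_s,\quad u=\rho-v.$$
Again $P_{\mathrm I}=w\,\mathrm{Id}+(q_0-w)E$. Thus (2), (7) and (8) hold. So does the proof of Lemma 1, apart from its last paragraph, which is not needed here.

By (8), $A_n^-(\mathrm K)$ is constant in $n$. The numbers
$$\xi_n=q_1(D_p-\upsilon_{sp})\big(A_{n+1}^+(\mathrm K)-A_n^+(\mathrm K)\big)$$
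are non-negative and satisfy $\xi_{n+1}=q_1\xi_n$.

Let $Y_n=A_n(\mathrm K^\leftrightarrow)$, $\zeta_n=Y_{n+1}^+-Y_n^+$ and $\rho'=\rho+q_1\upsilon_{sp}$. Both rewards are at least as large in $\mathrm K^\leftrightarrow$ as in K, so
$$Y_2-Y_1=(q_1-q_0)\kappa+(\rho'-w)\big(V_1(\mathrm K^\leftrightarrow)-V_1(\mathrm K)\big)\ge0 .$$
By (7),
$$Y_{n+2}-Y_{n+1}=\xi_n+\rho'\zeta_n+w(Y_n^--Y_{n+1}^-).$$
Hence $Y_n$ is non-decreasing for every $\lambda$, and so is $\eta_n(\mathrm K^\leftrightarrow)$. If $\zeta_n>0$, then $Y_{n+1}>0$, and the last equation gives $\zeta_{n+1}\ge\rho\zeta_n$. This inequality is trivial if $\zeta_n=0$.

At the buffer levels, (7) takes the form of the recursion in (9), with
$$\sigma=D_p(\rho-w)\ge0,\qquad\delta_n=\xi_n+q_1\upsilon_{sp}\zeta_n .$$
So $\delta_n\ge0$ and $\delta_{n+1}\ge\rho\delta_n$. The initial row $A_1(b)=D_s-\upsilon_s-\upsilon_{sp}-\lambda$ is constant in $b$, so $e_1(b)$ has slope $\sigma\ge0$. Lemma 2 applies and gives (3). Finally, induction on the recursion shows that $A_n(b)$ is non-decreasing in $b$, and hence so is $\eta_n(b)$. ∎
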